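\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Dia}{\blacklozenge}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PP}[1]{[#1,\Set]_\times}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\lVert #1\rVert}
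\newcommand{\pair}[1]{\langle #1\rangle}

\title{Completeness of Stable Semantics:\\[1ex] Connectives as Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kavvos proved constructively that stable models and Heyting algebras are
equi-complete, with or without a pair of adjoint modalities. We give a simpler
proof, in which the modal case is the only case: conjunction and disjunction
are diamonds, and implication is a box. One direction of the theorem then
follows from a single closure lemma, and the other from a single calculation on
principal filters. The same argument proves the two-dimensional version, for
typed $\lambda$-calculi and product-preserving presheaves. It needs no domain
theory, sifted colimits, reflection, or adjoint functor theorem.

\medskip\noindent\emph{Keywords:} intuitionistic logic, modal logic, stable
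semantics, completeness, filters, product-preserving presheaves
\end{abstract}

\section{Introduction}

In the second of his papers on two-dimensional Kripke semantics,
Kavvos~\cite{kavvos} proposed a \emph{stable semantics} for intuitionistic
logic. Its worlds form a distributive lattice, and its propositions are
filters. A suitable relation $R$ between worlds adds two adjoint modalities,
which act on a proposition $F$ by
\[
  \Dia F = \bigcup_{a \in F} R(a), \qquad
  \Box F = \{\, a \mid R(a) \subseteq F \,\},
\]
where $R(a)$ is the set of successors of $a$. The semantics also has a
proof-relevant form, in which worlds make up a category and propositions are
product-preserving functors.

\subsection*{Completeness}

The main theorem of \cite{kavvos} is that the stable semantics is complete
precisely when the algebraic semantics is, and that this can be shown
constructively. It comes in four versions: for formulas and for proofs, each
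with and without modalities.

The original proof builds the intuitionistic structure first. For formulas it
quotes two facts from order theory: the filters of a distributive lattice form
a complete Heyting algebra, and the principal filter map preserves the relevant
structure. The modalities are then added by Scott-continuous extension and the
adjoint functor theorem. For proofs it draws on the theory of sifted colimit
completions, which supplies coproducts, a criterion for cartesian closure, and
the modalities. More direct arguments for related semantics (see
\S\ref{sec:related}) typically go through the connectives one by one, once to
show that truth sets are propositions and again for a truth lemma.

\subsection*{Connectives as modalities}

I will show that the intuitionistic connectives need no separate treatment.
The two formulas displayed above make sense for any order-reversing family of
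filters in place of $R$. Three families account for all the non-constant
connectives:
\[
  \begin{array}{l|c|c}
    \text{family} & \text{its diamond} & \text{its box} \\ \hline
    a \mapsto R(a) & \Dia & \Box \\
    a \mapsto F \cap \up a & F \land {-} & F \to {-} \\
    (a,b) \mapsto \up(a \sqcap b) & \lor &
  \end{array}
\]
We may therefore check closure, the adjunction law, and the behaviour on
principal filters just once, for a general family. The outcome is a
self-contained proof of about a page. The same table works for proofs, where
one short calculation with pairs replaces the theory of sifted colimits.

The models I use are those of \cite{kavvos}, and the facts about a general
diamond and box are classical. The contribution is the reduction of the whole
theorem to these facts. The dualities that are also discussed in \cite{kavvos}
are separate results, which I neither use nor reprove. Excluded middle and
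choice are not used; categorical structure is always assumed to be chosen.

\subsection*{Roadmap}

\S\ref{sec:stable} recalls the two semantics. \S\ref{sec:one} proves the
theorem for formulas, and \S\ref{sec:two} proves it for proofs. Earlier work is
discussed in \S\ref{sec:related}. Everything is written for the modal language.
To obtain the purely intuitionistic statements and their proofs, delete the
relation $R$ and the two modal connectives throughout.

\section{Stable semantics of intuitionistic and modal logic}
\label{sec:stable}

Formulas are built from variables using $\top$, $\bot$, $\land$, $\lor$, $\to$,
$\Dia$ and $\Box$. An \emph{algebraic model} is a Heyting algebra $H$ with
operators satisfying $\Dia a \le b \iff a \le \Box b$, and an element $\sem{p}$
for each variable $p$. It \emph{validates} $\varphi$ if $\sem{\varphi} = \top$.

A \emph{stable frame} is a distributive lattice $(W,\sqsubseteq)$ with bottom
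$0$ and top $1$. We write its meet and join as $\sqcap$ and $\sqcup$. A
\emph{filter} in $W$, or in any meet-semilattice with top, is an upper set that
contains $1$ and is closed under $\sqcap$. An example is
$\up a = \{ w \mid a \sqsubseteq w \}$. The filters of $W$, ordered by
inclusion, form the poset $\Filt(W)$.

\begin{definition}
  Let $A$ be a meet-semilattice with top. A \emph{family on $A$} is an
  order-reversing map $r : A \to \Filt(W)$. It is \emph{stable} if
  $r(1) = \{1\}$ and, for each $w \in r(a \sqcap b)$, there are $u \in r(a)$
  and $v \in r(b)$ with $u \sqcap v \sqsubseteq w$.
\end{definition}

A \emph{stable bimodule} in the sense of \cite[\S4]{kavvos} is exactly a stable
family $R$ on $W$, with $a \mathrel{R} w$ read as $w \in R(a)$. Indeed, the
bimodule law and the first two stability conditions there say that $R$ is a
family, and the last two say that it is stable.

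A \emph{stable model} consists of a stable frame $W$, a stable bimodule $R$,
and a filter $V(p)$ for each variable $p$. Every world forces $\top$, and
\begin{align*}
  w \vDash p &\iff w \in V(p) \\
  w \vDash \bot &\iff w = 1 \\
  w \vDash \varphi \land \psi &\iff w \vDash \varphi \text{ and } w \vDash \psi \\
  w \vDash \varphi \lor \psi &\iff a \sqcap b \sqsubseteq w
     \text{ for some } a \vDash \varphi \text{ and } b \vDash \psi \\
  w \vDash \varphi \to \psi &\iff v \vDash \psi
     \text{ whenever } w \sqsubseteq v \text{ and } v \vDash \varphi \\
  w \vDash \Dia\psi &\iff w \in R(a) \text{ for some } a \vDash \psi \\
  w \vDash \Box\psi &\iff v \vDash \psi \text{ for all } v \in R(w).
\end{align*}
Let $\tr{\varphi} = \{ w \mid w \vDash \varphi \}$. The model \emph{validates}
$\varphi$ if $\tr{\varphi} = W$.

\section{Connectives as modalities}
\label{sec:one}

Fix a stable model. For a family $r$ on $A$, and subsets $X \subseteq A$ and
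$Y \subseteq W$, put
\[
  \Dia_r X = \bigcup_{a \in X} r(a), \qquad
  \Box_r Y = \{\, a \in A \mid r(a) \subseteq Y \,\}.
\]
By the definition of a union,
\begin{equation}\label{eq:adj}
  \Dia_r X \subseteq Y \iff X \subseteq \Box_r Y.
\end{equation}

\begin{lemma}[Closure]\label{lem:one}
  $\Dia_r$ sends filters to filters. If $r$ is stable, so does $\Box_r$.
\end{lemma}

\begin{proof}
  Let $X$ be a filter. Then $\Dia_r X$ is a union of upper sets, and it
  contains $1 \in r(1)$. If $u \in r(a)$ and $v \in r(b)$ with $a,b \in X$,
  then $u$ and $v$ both lie in the filter $r(a \sqcap b) \subseteq \Dia_r X$,
  and hence so does $u \sqcap v$.

  Let $Y$ be a filter. Then $\Box_r Y$ is upper because $r$ reverses order. If
  $r$ is stable then $r(1) \subseteq Y$, and $r(a), r(b) \subseteq Y$ implies
  $r(a \sqcap b) \subseteq Y$.
\end{proof}

Besides $R$, we use a family $m$ on $W \times W$ and, for each filter $F$, a
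family $t_F$ on $W$:
\[
  m(a,b) = \up(a \sqcap b), \qquad t_F(a) = F \cap \up a.
\]
The family $t_F$ is stable. Indeed $t_F(1) = \{1\}$, and if
$w \in t_F(a \sqcap b)$ then distributivity gives
$w = (a \sqcup w) \sqcap (b \sqcup w)$, where $a \sqcup w \in t_F(a)$ and
$b \sqcup w \in t_F(b)$. By Lemma~\ref{lem:one} we obtain five operations on
$\Filt(W)$:
\begin{equation}\label{eq:ops}
  \begin{aligned}
    \Dia G &= \Dia_R G, &\qquad \Box G &= \Box_R G, \\
    F \land G &= \Dia_{t_F} G = F \cap G, &\qquad F \to G &= \Box_{t_F} G, \\
    F \lor G &= \Dia_m (F \times G).
  \end{aligned}
\end{equation}
Unfolded, these are precisely the forcing clauses of \S\ref{sec:stable}.

\begin{proposition}\label{prop:filters}
  With the operations \eqref{eq:ops} and $\sem{p} = V(p)$, the poset
  $\Filt(W)$ is an algebraic model, in which $\sem{\varphi} = \tr{\varphi}$.
\end{proposition}

\begin{proof}
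  The least filter is $\{1\}$, the greatest is $W$, and intersection is the
  meet. The remaining laws are instances of \eqref{eq:adj}. For $R$ it is the
  modal adjunction, and for $t_F$ it is the law of Heyting implication. For $m$
  it says that a filter $K$ contains $F \lor G$ iff $a \sqcap b \in K$ for all
  $a \in F$ and $b \in G$. As either of $a,b$ may be $1$, this holds iff
  $F, G \subseteq K$. Finally, $\sem{-}$ and $\tr{-}$ satisfy the same
  recursion.
\end{proof}

\subsection{Completeness}

Now let $H$ be an algebraic model, and write $\dn a = \{ x \mid x \le a \}$.
Put
\[
  W = H\op, \qquad R(a) = \dn \Dia a, \qquad V(p) = \dn\sem{p}_H .
\]
Thus $\sqcap$, $1$ and $\up$ in $W$ are $\lor$, $\bot$ and $\dn$ in $H$. The
maps $c \land {-}$ and $\Dia$ are left adjoints, so they preserve finite joins.
Hence $W$ is distributive and $R$ is stable (take $u = \Dia a$ and
$v = \Dia b$), and we have a stable model.

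\begin{proposition}\label{prop:principal}
  In this stable model, $\tr{\varphi} = \dn\sem{\varphi}_H$.
\end{proposition}

\begin{proof}
  Each of the families $R$, $t_{\dn c}$ and $m$ has the form $r(a) = \dn f(a)$,
  where $f$ is the monotonic map $\Dia$, $c \land {-}$, or
  $\lor : H \times H \to H$ respectively. For any such family,
  \[
    \Dia_r \dn a = \dn f(a), \qquad
    \Box_r \dn b = \{\, a \mid f(a) \le b \,\},
  \]
  and the last set is $\dn g(b)$ if $f$ has a right adjoint $g$. As
  $\dn a \times \dn b = \dn (a,b)$, it follows that $\dn : H \to \Filt(W)$
  preserves all five operations \eqref{eq:ops}. It also preserves $\bot$ and
  $\top$, and therefore the interpretation of every formula. Now apply
  Proposition~\ref{prop:filters}.
\end{proof}

We have arrived at the results of \cite[\S3.1, \S4.1]{kavvos}.

\begin{theorem}[Kavvos]\label{thm:one}
  For each stable model there is an algebraic model validating the same
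  formulas, and conversely. In particular, with or without modalities, the
  stable semantics is complete (respectively, sound) if and only if the
  algebraic semantics is.
\end{theorem}

\begin{proof}
  In both Proposition~\ref{prop:filters} and Proposition~\ref{prop:principal}
  we have $\tr{\varphi} = W$ iff $\sem{\varphi} = \top$.
\end{proof}

\section{Two-dimensional stable semantics}
\label{sec:two}

We now repeat \S\ref{sec:one} with sets of proofs in place of truth values. A
\emph{categorical model} is a locally small bicartesian closed category with an
adjunction $\Dia \dashv \Box$ of endofunctors, and an object $\sem{p}$ for each
variable $p$.

A \emph{two-dimensional stable frame} is a small category $\cW$ with finite
products and coproducts whose opposite is distributive. In other words, each
functor ${-} + v$ preserves binary products. It is well known that it then
preserves the terminal object as well~\cite{clw}. Indeed, $(1 \times 1) + v$ is
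a product of two copies of $1 + v$ whose projections coincide, so parallel maps
into $1+v$ are equal; and every object maps to $1+v$ through $1$.

Let $\cA$ be a small category with finite products. Filters are replaced by the
category $\PP{\cA}$ of functors $\cA \to \Set$ that preserve finite products,
and principal filters by the representables $\yo a = \cA(a,-)$. For
$P \in \PP{\cA}$ we write $f \cdot x$ for $P(f)(x)$, and
$\pair{x,x'} \in P(a \times a')$ for the unique element with projections
$x \in P(a)$ and $x' \in P(a')$. Natural transformations preserve these pairs.

\begin{definition}
  A \emph{family on $\cA$} is a functor $r : \cA\op \to \PP{\cW}$. It is
  \emph{stable} if it sends finite products in $\cA$ to coproducts in
  $\PP{\cW}$.
\end{definition}

The \emph{stable profunctors} of \cite[\S6]{kavvos} are exactly the stable
families on $\cW$. We write $s \cdot f \in r(a)(w)$ for the action of
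$f : a \to b$ on $s \in r(b)(w)$. For functors $P : \cA \to \Set$ and
$Q : \cW \to \Set$, put
\[
  (\Dia_r P)(w) = \int^{a} r(a)(w) \times P(a), \qquad
  (\Box_r Q)(a) = \Nat(r(a), Q).
\]
Concretely, $(\Dia_r P)(w)$ consists of pairs $s \otimes x$, with
$s \in r(a)(w)$ and $x \in P(a)$ for some $a$, modulo the equations
$(s \cdot f) \otimes x = s \otimes (f \cdot x)$. Morphisms of $\cW$ act on the
first component. Currying, $\alpha \mapsto (x \mapsto \alpha({-} \otimes x))$,
is a natural bijection
\begin{equation}\label{eq:adj2}
  \Nat(\Dia_r P, Q) \cong \Nat(P, \Box_r Q).
\end{equation}
Moreover, there is an isomorphism, natural in $a$,
\begin{equation}\label{eq:sigma}
  \sigma : \Dia_r \yo a \cong r(a), \qquad \sigma(s \otimes h) = s \cdot h,
\end{equation}
whose inverse is $s \mapsto s \otimes \id$.

\begin{lemma}[Closure]\label{lem:two}
  $\Dia_r$ maps $\PP{\cA}$ into $\PP{\cW}$. The family $r$ is stable if and
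  only if $\Box_r$ maps $\PP{\cW}$ into $\PP{\cA}$.
\end{lemma}

\begin{proof}
  The second claim is the definition of a coproduct: a cocone is a coproduct
  iff every $\Nat(-,Q)$ with $Q \in \PP{\cW}$ sends it to a product.

  For the first, let $P \in \PP{\cA}$ and $D = \Dia_r P$. The sets $r(a)(1)$
  and $P(1)$ are singletons. Moving $a \to 1$ across $\otimes$ identifies every
  element of $D(1)$ with the unique pair indexed by $a = 1$. So $D(1)$ is a
  singleton.

  Next, define $\mu : D(w) \times D(w') \to D(w \times w')$ by
  \[
    \mu(s \otimes x,\ s' \otimes x')
      = \pair{s \cdot \pi,\ s' \cdot \pi'} \otimes \pair{x,x'},
  \]
  where $x \in P(a)$, $x' \in P(a')$, and $\pi,\pi'$ are the projections of
  $a \times a'$. This is well defined: moving $f$ across $\otimes$ in the first
  or second argument moves $f \times \id$ or $\id \times f$ across $\otimes$ in
  the result. The first projection of the result is
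  $(s \cdot \pi) \otimes \pair{x,x'} = s \otimes x$, and the second is likewise
  $s' \otimes x'$. Conversely, each element of $D(w \times w')$ has the form
  $\pair{s,s'} \otimes x$. Writing $\delta$ for the diagonal of $a$, the map
  $\mu$ sends the projections of this element to
  \[
    \pair{s \cdot \pi,\ s' \cdot \pi'} \otimes (\delta \cdot x)
    = \pair{s \cdot \pi\delta,\ s' \cdot \pi'\delta} \otimes x
    = \pair{s,s'} \otimes x .
  \]
  So $\mu$ is inverse to the canonical map
  $D(w \times w') \to D(w) \times D(w')$.
\end{proof}

Fix a stable profunctor $R$. As before we use a family on $\cW \times \cW$ and,
for each $P \in \PP{\cW}$, a family on $\cW$:
\[
  m(a,b) = \yo(a \times b), \qquad t_P(a) = P \times \yo a .
\]
Again $t_P$ is stable. For $Q \in \PP{\cW}$ there is a bijection, natural
in $a$,
\begin{equation}\label{eq:exp}
  (\Box_{t_P} Q)(a) = \Nat(P \times \yo a, Q) \cong \Nat(P, Q(a + {-})),
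\end{equation}
under which $\alpha$ on the left and $\beta$ on the right determine each other
by $\beta(x) = \alpha(\inr \cdot x, \inl)$ and
$\alpha(x,f) = [f,\id] \cdot \beta(x)$. The right side preserves finite products
in $a$, because each ${-}+v$ does, as do $Q$ and $\Nat(P,-)$.

Let $P \boxtimes Q \in \PP{\cW \times \cW}$ be $(a,b) \mapsto P(a) \times Q(b)$.
Lemma~\ref{lem:two} now gives five operations on $\PP{\cW}$:
\begin{equation}\label{eq:ops2}
  \begin{aligned}
    \Dia Q &= \Dia_R Q, &\qquad \Box Q &= \Box_R Q, \\
    P \land Q &= \Dia_{t_P} Q \cong P \times Q, &\qquad P \to Q &= \Box_{t_P} Q, \\
    P \lor Q &= \Dia_m (P \boxtimes Q).
  \end{aligned}
\end{equation}
The isomorphism is $(x,f) \otimes z \mapsto (x, f \cdot z)$, with inverse
$(x,z) \mapsto (x,\id) \otimes z$. These operations are the clauses of the
two-dimensional stable semantics \cite[\S5, \S6]{kavvos}. Kavvos remarks that he
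lacks a conceptual proof that his coend for disjunction preserves products. We
now have one: that coend is a diamond.

\begin{proposition}\label{prop:functors}
  With the operations \eqref{eq:ops2} and any interpretation of the variables,
  $\PP{\cW}$ is a categorical model.
\end{proposition}

\begin{proof}
  Finite products are pointwise. By \eqref{eq:adj2} for $R$ we have
  $\Dia \dashv \Box$, and by \eqref{eq:adj2} for $t_P$ the functor $P \to Q$ is
  an exponential. Let $K \in \PP{\cW}$. Then $\Nat(\yo 1, K) \cong K(1)$ is a
  singleton, so $\yo 1$ is initial. Also
  $(\Box_m K)(a,b) \cong K(a \times b) \cong K(a) \times K(b)$. Hence, by
  \eqref{eq:adj2} for $m$, a morphism from $P \lor Q$ to $K$ amounts to two maps
  \[
    P(a) \times Q(b) \longrightarrow K(a), \qquad
    P(a) \times Q(b) \longrightarrow K(b),
  \]
  both natural in $(a,b)$. As $Q(1)$ is a singleton, naturality along $b \to 1$
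  shows that the first is $(x,z) \mapsto \gamma(x)$ for a unique
  $\gamma \in \Nat(P,K)$. The second is symmetric. Thus
  $\Nat(P \lor Q, K) \cong \Nat(P,K) \times \Nat(Q,K)$, naturally in $K$.
\end{proof}

We call these the \emph{two-dimensional stable models}.

\subsection{Completeness}

Let $\cC$ be a small categorical model. It is distributive, as $c \times {-}$
is a left adjoint, so $\cW = \cC\op$ is a two-dimensional stable frame. From
now on products and composites are written in $\cC$. We have the Yoneda
embedding
\[
  \yo : \cC \to \PP{\cW}, \qquad \yo a = \cC(-,a).
\]
It is full and faithful, and preserves finite products. It preserves finite
coproducts too, because $\Nat(\yo {-}, K) \cong K$ sends them to products for
every $K \in \PP{\cW}$. As $\Dia$ is a left adjoint, $R = \yo \circ \Dia$ is
then a stable profunctor. Interpreting $p$ by $\yo\sem{p}_\cC$ gives a
two-dimensional stable model.

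\begin{proposition}\label{prop:yoneda}
  The embedding $\yo$ also preserves exponentials and the adjunction
  $\Dia \dashv \Box$, up to isomorphisms that respect evaluation maps and
  counits.
\end{proposition}

\begin{proof}
  The families $R$ and $t_{\yo c}$ have the form $r \cong \yo \circ f$, where
  $f$ is $\Dia$ or $c \times {-}$. In both cases $f$ has a right adjoint $g$,
  with counit $\varepsilon$. By \eqref{eq:sigma} we have a natural isomorphism
  $\sigma : \Dia_r \yo a \cong \yo(fa)$, which sends $s \otimes h$ to
  $f(h) \circ s$. For $f = c \times {-}$ it is the usual isomorphism
  $\yo c \times \yo a \cong \yo(c \times a)$. Let
  \[
    \tau : \yo(gb) \longrightarrow \Box_r \yo b
  \]
  be the transpose of $\yo\varepsilon_b \circ \sigma$ under \eqref{eq:adj2}. It
  respects counits by definition. The Yoneda lemma identifies
  $(\Box_r \yo b)(a)$ with $\cC(fa,b)$, and then $\tau_a$ is
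  $h \mapsto \varepsilon_b \circ f(h)$. This is the adjunction bijection
  $\cC(a,gb) \cong \cC(fa,b)$, so $\tau$ is invertible.
\end{proof}

What remains is the usual transfer of interpretations along a
structure-preserving functor. By a \emph{proof} $M : \varphi \vdash \psi$ we
mean a well-typed expression for a morphism. The \emph{basic} expressions are
identities, projections, injections, the maps into $\top$ and out of $\bot$,
evaluations, and counits. The others are formed by composition, $\Dia(-)$,
pairing, copairing, currying, and transposition from $\Dia\varphi \vdash \psi$
to $\varphi \vdash \Box\psi$. The interpretation of a term of the typed
$\lambda$-calculus with sums and an empty type, or of its Fitch-style modal
extension~\cite{clouston}, is given by such an expression, the same one in every
model.

\begin{lemma}\label{lem:transfer}
  There are isomorphisms
  $\theta_\varphi : \yo\sem{\varphi}_\cC \cong \sem{\varphi}$ in $\PP{\cW}$ such
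  that $\sem{M} = \theta_\psi \circ \yo\sem{M}_\cC \circ \theta_\varphi^{-1}$
  for every proof $M : \varphi \vdash \psi$.
\end{lemma}

\begin{proof}
  Start with $\theta_p = \id$, and recurse using the isomorphisms by which $\yo$
  preserves each connective. For example,
  $\theta_{\Dia\varphi} = \Dia_R\theta_\varphi \circ \sigma^{-1}$ and
  $\theta_{\Box\varphi} = \Box_R\theta_\varphi \circ \tau$. For any
  $h : \sem{\varphi}_\cC \to \sem{\psi}_\cC$ write
  $\bar h = \theta_\psi \circ \yo h \circ \theta_\varphi^{-1}$. The assignment
  $h \mapsto \bar h$ preserves composition. It preserves the basic morphisms by
  the choice of $\theta$, and $\Dia(-)$ by the naturality of $\sigma$. Each
  remaining constructor yields the unique solution of equations in the
  constructors listed before it, and so is preserved too. For example, the
  transpose $k$ of $h$ satisfies $\varepsilon \circ \Dia k = h$. Hence
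  $\varepsilon \circ \Dia_R \bar k = \bar h$, and $\bar k$ is the transpose of
  $\bar h$. The claim follows by induction on $M$.
\end{proof}

This gives the results of \cite[\S5.1, \S6.1]{kavvos}.

\begin{theorem}[Kavvos]\label{thm:two}
  Two proofs $M, N : \varphi \vdash \psi$ are equal in all two-dimensional
  stable models if and only if they are equal in all categorical models. In
  particular, with or without modalities, either class is complete for the
  equational theory of the typed $\lambda$-calculus with sums and an empty type
  if and only if the other is.
\end{theorem}

\begin{proof}
  Every two-dimensional stable model is a categorical model, by
  Proposition~\ref{prop:functors}. Conversely, suppose $M$ and $N$ agree in all
  two-dimensional stable models, and let $\cC$ be a categorical model. We may
  assume that $\cC$ is small: the category whose objects are formulas and whose
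  hom-sets are $\cC(\sem{\varphi},\sem{\psi})$ is a small model satisfying the
  same equations. Lemma~\ref{lem:transfer} gives
  $\yo\sem{M}_\cC = \yo\sem{N}_\cC$, and $\yo$ is faithful.
\end{proof}

\section{Related work}
\label{sec:related}

The closest work is that of Kavvos~\cite{kavvos}. Theorems~\ref{thm:one}
and~\ref{thm:two} are his, and so is the use of the models $\Filt(W)$, $H\op$,
$\PP{\cW}$ and $\cC\op$ to prove them.

\subsection*{Semilattices and covers}

Interpreting disjunction by a semilattice operation on worlds goes back at
least to Ono and Komori~\cite{ono}, Humberstone~\cite{humberstone} and
Do\v{s}en~\cite{dosen}. Pun\v{c}och\'a\v{r}~\cite{puncochar} develops such a
semantics for intuitionistic logic. Deakin and de
Groot~\cite[Theorem~5.21]{deakin} prove intuitionistic logic sound and complete
for filters on distributive semilattices. Valliappan~\cite{valliappan} gives
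constructive completeness proofs for cover semantics of intuitionistic modal
logics, using an inductively generated cover relation and a case analysis on
connectives. De Groot and Valliappan~\cite{groot} carry this over to
non-distributive logics and their proofs. These last two papers also obtain
normalisation, which the present argument does not.

For formulas without modalities a direct case analysis is already short, and
the saving here is correspondingly modest. The gain is in the full theorem,
where the modalities add no new argument and the same three families serve in
both dimensions.

\subsection*{Modalities and residuation}

The family $t_F$ is an intuitionistic version of the \emph{test} of dynamic
logic~\cite{fischer}, whose diamond and box are conjunction and implication.
Treating connectives uniformly as residuated operators induced by relations is
the theme of Dunn's gaggle theory~\cite{dunn}. The adjunction \eqref{eq:adj2}
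is the usual tensor--hom adjunction of a profunctor.

\subsection*{Product-preserving presheaves}

The first half of Lemma~\ref{lem:two} is a form of the classical fact that left
Kan extensions of product-preserving functors preserve products. See Borceux
and Day~\cite{borceux}, and Street~\cite{street}, who traces it to Day's
thesis. The operation $\Dia_m(P \boxtimes Q)$ is a Day convolution, and the
right side of \eqref{eq:exp} is Day's formula for an internal hom~\cite{day}.
The cartesian closure of $\PP{\cW}$ is credited in \cite{kavvos} to Fiore, and
is proved there by a calculation with sifted colimits adapted from Kaddar.

The coproduct-preserving restriction of the Yoneda embedding is due to
Lambek~\cite{lambek}. Another route to the structure of its codomain is to
construct a reflection from all presheaves, as Fu, Kishida, Ross and
Selinger~\cite{fu} do using term algebras, and then to apply Day's reflection
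theorem~\cite{day2}. That route gives all small colimits. Completeness needs
only finite coproducts and $\Dia$, and for these Lemma~\ref{lem:two} suffices.

\end{document}
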